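\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{nosep}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\DD}{\mathbb D}
\newcommand{\Nil}{\mathfrak N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}

\title{\bfseries Multivalued Logarithms and\\
the \(n\)-Valued Abel--Lazard Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
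\maketitle

\begin{abstract}
Kornev proved that one-dimensional \(n\)-valued formal groups over reduced
\(\QQ\)-algebras are commutative, and classified them over \(\QQ\)-algebras
without zero divisors. We remove these restrictions. For each \(n\), all
\(n\)-valued formal groups over a ring are commutative if and only if the ring
has no nonzero nilpotent torsion element. Algebraic \(n\)-valued monoids on
\(\PP^1\) are commutative in every characteristic. Over an arbitrary
\(\QQ\)-algebra we find a complete invariant of strong isomorphism, consisting
of a divisor \(m\) of \(n\) and an operator congruent to the identity modulo
nilpotents. Over a Noetherian base this is a differential operator, and every
normalized differential operator occurs for large \(n\). Thus Kholodov's
classification conjecture, which fails in the presence of nilpotents, becomes
true when the logarithm is allowed to be multivalued. We also determine the
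universal commutative law of the first type over \(\ZZ[1/n]\).
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The formal version of Abel's theorem \cite{Abel} makes two assertions about a
one-dimensional formal group law \(F(x,y)\) over a \(\QQ\)-algebra. The law is
commutative, and it has a logarithm \(g(t)=t+O(t^2)\) with
\[
 g(F(x,y))=g(x)+g(y).
\]
Nilpotent coefficients affect neither assertion. The range of the first is
known exactly from the work of Lazard and Connell: all such laws over a ring are
commutative if and only if no nonzero element of the ring is both nilpotent and
of finite additive order \cite{Laz54,Con66}; see also \cite[\S6.1]{Haz78}.

In an \(n\)-valued formal group, a notion going back to Buchstaber and Novikov
\cite{BN71}, the product \(x*y\) is the multiset of roots of a monic polynomial
\(P(Z;x,y)\in R[[x,y]][Z]\) of degree \(n\). One requires associativity and the
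strong unit condition \(x*0=0*x=[x,\ldots,x]\). We call \(P\) an
\emph{\(n\)-valued law}; commutativity is not assumed. A law is
\emph{elementary} if \(P\) is homogeneous in \(Z,x,y\). The basic example is
the cyclic law \(\GG_m\), defined by
\[
 p_m(Z;u^m,v^m)=\prod_{\zeta^m=1}\bigl(Z-(u+\zeta v)^m\bigr).
\]
Repeating each value \(d\) times gives the \(md\)-valued law \(p_m^d\).

Buchstaber classified the commutative two-valued laws over all \(\QQ\)-algebras
\cite{Buc75}. Kholodov treated several further values of \(n\) over domains,
and conjectured that the \(p_m^{n/m}\) with \(m\mid n\) are the only elementary
laws \cite{Kho82}. Kornev \cite{Kor26} recently proved three results for all
\(n\). Algebraic \(n\)-valued monoids on \(\PP^1\) are commutative in
characteristic zero. Laws over reduced \(\QQ\)-algebras are commutative. Over a
\(\QQ\)-algebra which is a domain, every law is strongly isomorphic to a unique
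\(p_m^{n/m}\), which settles Kholodov's conjecture over such rings.

For \(n\ge2\) nilpotents do matter. If \(\varepsilon\ne0\) and
\(\varepsilon^2=0\), then
\begin{equation}\label{eq:example}
 P=(Z-x-y)^2-\varepsilon xy
\end{equation}
is a law, already found by Buchstaber (see \cite{Buc75} and \cite[\S2]{CDFH}),
and no change of coordinate turns it into \(p_1^2\) or \(p_2\). Our starting
point is that it nevertheless has a \emph{two-valued} logarithm. Put
\(L(t)=[\,t\pm t\sqrt{-\varepsilon/2}\,]\). Then
\[
 L(x*y)=L(x)+L(y),
\]
both sides being the multiset of roots of
\((W-x-y)^4+\varepsilon(x^2+y^2)(W-x-y)^2\). We shall see that this is the
general picture. We begin with commutativity.

\begin{theorem}[Commutativity on \(\PP^1\) in every characteristic]
\label{thm:algebraic}
Over any field, an algebraic \(n\)-valued monoid on \(\PP^1\) with a strong
two-sided unit is commutative.
\end{theorem}

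\begin{theorem}[The \(n\)-valued Abel--Lazard theorem]\label{thm:lazard}
Let \(n\ge1\) and let \(R\) be a commutative ring. All \(n\)-valued laws over
\(R\) are commutative if and only if no nonzero element of \(R\) is both
nilpotent and of finite additive order. In particular, all laws over
\(\QQ\)-algebras, torsion-free rings and reduced rings are commutative.
\end{theorem}

Now let \(R\) be a \(\QQ\)-algebra with nilradical \(\Nil\). A law has
\emph{rank \(m\)} if it is strongly isomorphic to \(p_m^{n/m}\) over the residue
field of every prime of \(R\). Averaging a series \(f\in R[[t]]\) over the
values of \(\GG_m\) gives the map
\begin{equation}\label{eq:Deltam}
 \Delta_m\colon R[[t]]\to R[[x,y]],\qquad
 \Delta_m(t^k)=\sum_{i+j=k}\binom{mk}{mi}x^iy^j .
\end{equation}
Write \(\partial=d/dt\). We call an operator on \(R[[t]]\) \emph{normalized} if
it has a \(t\)-adically continuous inverse and is of the form
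\begin{equation}\label{eq:K}
 K=1+\sum_{k\ge2}g_k(t)\,\partial^k,\qquad
 g_k\in t^2\Nil[[t]],\qquad g_k\to0\ \ t\text{-adically}.
\end{equation}
The term \emph{differential operator} always means a finite sum. For a
normalized \(K\) put
\[
 \Delta_{m,K}=(K\otimes K)\,\Delta_m\,K^{-1},\qquad
 P^{(n)}_{m,K}=Z^n\exp\Bigl(-n\sum_{j\ge1}\frac{\Delta_{m,K}(t^j)}{jZ^j}\Bigr).
\]
For \(K=1\) this is \(p_m^{n/m}\).

\begin{theorem}[Classification over an arbitrary \(\QQ\)-algebra]\label{thm:main}
Let \(R\) be a \(\QQ\)-algebra.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Every \(n\)-valued law over \(R\) determines a decomposition
\(R=\prod_{m\mid n}R_m\) such that the law has rank \(m\) over \(R_m\).
\item Let \(m\mid n\). Every \(n\)-valued law of rank \(m\) is strongly
isomorphic to \(P^{(n)}_{m,K}\) for exactly one normalized operator \(K\), and
the strong isomorphism is unique. Conversely, \(P^{(n)}_{m,K}\) is a law of rank
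\(m\) whenever it is a polynomial in \(Z\).
\item For the operator \(K\) of a law and for each \(j\), all but finitely many
\(g_k\) lie in \(\Nil^j[[t]]\). In particular, \(K\) is a differential operator
if \(\Nil\) is nilpotent, for instance if \(R\) is Noetherian.
\item Suppose that \(\Nil^{s+1}=0\). Arbitrary series
\(g_2,\ldots,g_r\in t^2\Nil[[t]]\) define a normalized operator \(K\), and
\(P^{(md)}_{m,K}\) is a law for all positive integers \(m,d\) with \(d\ge rs\).
\end{enumerate}
\end{theorem}

The main point is the finiteness in (iii). Reduced to first order, a
deformation of \(\GG_m\) splits into contributions of the branches
\(u+\zeta v\). These are governed by rational two-cocycles of the additive
group. The cocycles are coboundaries, and their primitives are the coefficients
of a differential operator.

A \emph{\(q\)-valued series} is the multiset of roots of a monic polynomial in
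\(R[[t]][W]\) that equals \(W^q\) at \(t=0\). A nonzero ring is
\emph{connected} if its only idempotents are \(0\) and \(1\).

\begin{corollary}[Multivalued logarithm]\label{cor:log}
Let \(R\) be a connected \(\QQ\)-algebra with nilpotent nilradical. For an
\(md\)-valued law of rank \(m\) and every large multiple \(q\) of \(d\), there
is a \(q\)-valued series \(L\), congruent modulo \(\Nil\) to \(q\) copies of a
series \(t+O(t^2)\), such that
\[
 L(x)*_{\GG_m}L(y)=L(x*y)\ \text{ repeated \(q/d\) times}.
\]
Up to strong isomorphism and repetition of values, multivalued laws over \(R\)
are in bijection with the sequences \((m;g_2,g_3,\ldots)\), where \(m\ge1\),
\(g_k\in t^2\Nil[[t]]\), and almost all \(g_k\) vanish.
\end{corollary}

For elementary laws no condition on \(\Nil\) is needed.

\begin{corollary}[Kholodov's conjecture with nilpotents]\label{cor:elementary}
The roots \(z_1,\ldots,z_n\) of an elementary \(n\)-valued law over a connected
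\(\QQ\)-algebra satisfy
\[
 \frac{z_1^k+\cdots+z_n^k}{n}
 =\sum_{i+j=k}\binom{mk}{mi}e^{h(i)+h(j)-h(k)}x^iy^j\qquad(k\ge0)
\]
for a unique \(m\mid n\) and a unique polynomial \(h\) with nilpotent
coefficients and \(h(0)=h(1)=0\). Every such pair \((m,h)\) occurs for all large
multiples \(n\) of \(m\).
\end{corollary}

\begin{corollary}\label{cor:sharp}
Let \(n\ge2\) and let \(R\ne0\) be a \(\QQ\)-algebra. Every \(n\)-valued law
over \(R\) is strongly isomorphic to some \(p_m^{n/m}\) if and only if \(R\) is
reduced and connected.
\end{corollary}

In the case \(m=n\) it is enough to invert \(n\). Extending Buchstaber's
terminology, we say that a law is \emph{of the first type} if the terms of
\(P-p_n\) of total degree at most \(n\) in \(Z,x,y\) have nilpotent
coefficients.

\begin{theorem}[Laws of the first type]\label{thm:first}
Let \(n\) be invertible in \(R\). The formula
\[
 P_F(Z;u^n,v^n)=\prod_{\zeta^n=1}\bigl(Z-F(u,\zeta v)^n\bigr)
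\]
defines a bijection from the formal group laws \(F\) over \(R\), commutative or
not, whose monomials all have degree \(\equiv1\pmod n\), to the \(n\)-valued
laws of the first type. The universal ring for commutative laws of the first
type over \(\ZZ[1/n]\)-algebras is a polynomial ring
\(\ZZ[1/n][b_1,b_2,\ldots]\). Over any \(\QQ\)-algebra, an \(n\)-valued law of
rank \(n\) is strongly isomorphic to \(\GG_n\).
\end{theorem}

The law \(P_F\) is an instance of the coset construction \cite{Buc06}; the
content of the theorem is that nothing else occurs. For \(n=2\), the universal
commutative law of the first type was computed by Buchstaber \cite{Buc76}. For
the multivalued laws arising in cobordism, see \cite{BN71,BK83}.

Two questions remain. We do not know whether \(K\) can have infinite order when
\(\Nil\) is not nilpotent. Also, for a fixed \(n\) the operators that occur are
described by the polynomiality condition in Theorem~\ref{thm:main}(ii). We solve
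this condition explicitly only in the range of (iv), for \(m=n\), and for
\(\Nil^2=0\) (Proposition~\ref{prop:squarezero}).

Section~\ref{sec:def} fixes notation and states the results we quote.
Theorems~\ref{thm:algebraic} and~\ref{thm:lazard} are proved in
Section~\ref{sec:comm}. Section~\ref{sec:aux} studies first-order deformations
of \(\GG_m\), and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} and its
corollaries. Section~\ref{sec:first} proves Theorem~\ref{thm:first}.

\section{Definitions and constructions}\label{sec:def}

\subsection*{Formal and algebraic laws}

Coefficient rings are commutative and unital. An \emph{\(n\)-valued law} over
\(R\) is a monic \(P\in R[[x,y]][Z]\) of degree \(n\) such that
\begin{gather}
 P(Z;x,0)=(Z-x)^n,\qquad P(Z;0,y)=(Z-y)^n,\label{eq:unit}\\
 \prod_{U\in x*y}P(W;U,z)=\prod_{V\in y*z}P(W;x,V).\label{eq:assoc}
\end{gather}
Here a product or a sum over \(U\in x*y\) means the norm or the trace of the
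free \(R[[x,y]]\)-algebra \(R[[x,y,U]]/(P(U;x,y))\), after adjoining the other
variables. The law is \emph{commutative} if \(P(Z;x,y)=P(Z;y,x)\). A series
\(B=t+O(t^2)\) is a \emph{strong isomorphism} from \(P\) to \(Q\) if
\(\prod_{U\in x*y}(W-B(U))=Q(W;B(x),B(y))\).

As in \cite{Kor26}, an \emph{algebraic \(n\)-valued monoid on \(\PP^1_\Bbbk\)
with a strong unit} \(e\in\PP^1(\Bbbk)\) is an associative rational map
\(\PP^1\times\PP^1\dashrightarrow\Sym^n\PP^1\) which is defined at the generic
points of \(\{e\}\times\PP^1\) and \(\PP^1\times\{e\}\) and restricts there to
\(x\mapsto[x,\ldots,x]\). Take \(e=0\). The map is then given by a monic \(P\)
satisfying \eqref{eq:unit} and \eqref{eq:assoc}, whose coefficients are rational
functions with denominators divisible by neither \(x\) nor \(y\).

We quote the following results.

\begin{theorem}[Lazard \cite{Laz54,Laz55}]\label{thm:L}
A one-dimensional formal group law over a field is commutative. The universal
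commutative one-dimensional formal group law is defined over the polynomial ring
\(\ZZ[a_1,a_2,\ldots]\), \(\deg a_i=i\). Its coefficients generate this ring,
and the coefficient of \(u^iv^j\) is homogeneous of degree \(i+j-1\).
\end{theorem}

\begin{theorem}[{Kornev \cite[Theorem~1.3]{Kor26}}]\label{thm:Kor}
An \(n\)-valued law over a field of characteristic zero is strongly isomorphic
to \(p_m^{n/m}\) for a unique divisor \(m\) of \(n\).
\end{theorem}

\subsection*{Normalized traces and the dual algebra}

Let \(R\) be a \(\QQ\)-algebra. All maps between rings of power series below are
\(R\)-linear and continuous for the adic topologies of the variables. Every such
operator \(K\) on \(R[[t]]\) is uniquely a sum \(\sum_{k\ge0}g_k\partial^k\)
with \(g_k\to0\), namely
\[
 k!\,g_k=\sum_i\binom ki(-t)^{k-i}K(t^i).
\]
So \(K\) has the form \eqref{eq:K} exactly when \(K1=1\), \(Kt=t\) and
\(Kf-f\in t^2\Nil[[t]]\) for all \(f\). We write \(B^*f=f\circ B\). For
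\(\Phi\colon R[[t]]\to R[[x,y]]\) put
\[
 \ell(\Phi)=\Phi\bigl(\log(1-t/Z)\bigr)=-\sum_{j\ge1}\frac{\Phi(t^j)}{jZ^j}.
\]

Following Buchstaber and Kholodov, we work with the \emph{normalized trace}
\(\Delta f=\frac1n\sum_{U\in x*y}f(U)\) of a law. For \(p_m^d\) it is the map
\(\Delta_m\) of \eqref{eq:Deltam}.

\begin{lemma}\label{lem:trace}
The normalized trace of an \(n\)-valued law \(P\) satisfies
\begin{equation}\label{eq:coalg}
 \Delta1=1,\qquad(\Delta f)(t,0)=(\Delta f)(0,t)=f(t),\qquad
 (\Delta\otimes1)\Delta=(1\otimes\Delta)\Delta,
\end{equation}
and \(P=Z^n\exp(n\ell(\Delta))\). Conversely, if \(\Delta\) satisfies
\eqref{eq:coalg} and \(Z^n\exp(n\ell(\Delta))\) is a polynomial in \(Z\), this
polynomial is a law with normalized trace \(\Delta\). A series \(B=t+O(t^2)\) is
a strong isomorphism between \(n\)-valued laws with normalized traces \(\Delta\)
and \(\Delta'\) if and only if \(\Delta B^*=(B^*\otimes B^*)\Delta'\).
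\end{lemma}

\begin{proof}
The trace is continuous because \(P(U;0,0)=U^n\). The formula for \(P\) is the
generating function for Newton's identities. It shows that monic polynomials of
the same degree are equal if their power sums are. The \(j\)th power sums of the
two sides of \eqref{eq:assoc} are \(n^2(\Delta\otimes1)\Delta t^j\) and
\(n^2(1\otimes\Delta)\Delta t^j\). The unit and isomorphism conditions translate
in the same way.
\end{proof}

Let \(\delta_j(f)\) be the coefficient of \(t^j\) in \(f\), and let \(\cU\) be
the free \(R\)-module with basis \(\delta_0,\delta_1,\ldots\). By
\eqref{eq:coalg}, the product \(\alpha\cdot\beta=(\alpha\otimes\beta)\circ\Delta\)
makes \(\cU\) an associative algebra with unit \(\delta_0\). We call it the
\emph{dual algebra} and put \(\delta=\delta_1\). Since
\(R[[t]]=\operatorname{Hom}_R(\cU,R)\), transposition identifies continuous
operators on \(R[[t]]\) with linear endomorphisms of \(\cU\).

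\subsection*{The cyclic laws}

In the dual algebra \(\cU_m\) of \(\GG_m\) we have
\(\delta\cdot\delta_{k-1}=\binom{mk}{m}\delta_k\), so \(\cU_m\) is the
polynomial ring \(R[\delta]\). Multiplication by \(\delta\) is the transpose of
\[
 D\colon t^k\longmapsto\binom{mk}{m}t^{k-1},
\]
a differential operator of order \(m\) with polynomial coefficients. Hence for
\(j\ge0\) the differential operator
\[
 E_j=t\partial\circ D^j
\]
has as its transpose the derivation \(\delta^{j+1}\,d/d\delta\).

\section{Commutativity}\label{sec:comm}

Traces lose information in positive characteristic, so over a field we use a
different argument. It is in the spirit of Weil's construction of a group from a
generic law \cite{Wei55}. We show that one branch of the product, near a general
point, is an ordinary formal group law in suitable coordinates.

\begin{proposition}[Commutativity over a field]\label{prop:field}
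Let \(\Bbbk\) be a field. Let \(\cO\) be either \(\Bbbk[[x,y]]\) or the ring of
rational functions in \(x,y\) with denominators divisible by neither \(x\) nor
\(y\). A monic \(P\in\cO[Z]\) satisfying \eqref{eq:unit} and \eqref{eq:assoc} is
symmetric in \(x,y\).
\end{proposition}

\begin{proof}
We may assume that \(\Bbbk\) is algebraically closed, of characteristic
\(p\ge0\). Let \(\Omega\) be the completed algebraic closure of
\(\Bbbk((\pi))\), and \(\DD\) its open unit disc. Power series over \(\Bbbk\)
converge on powers of \(\DD\), and a nonzero one vanishes on no nonempty open
subset. Let \(h\) be a common denominator of the coefficients of \(P\), with
\(h(x,0)h(0,y)\ne0\); in the formal case \(h=1\). For \(a,b\in\DD\) with
\(h(a,b)\ne0\), let \(a*b\) be the multiset of roots of \(P(Z;a,b)\) in
\(\Omega\). Identity \eqref{eq:assoc} specializes to \((a*c)*t=a*(c*t)\)
whenever all the products are defined.

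\emph{Choice of a branch.} The ring \(\cO\) is factorial. Write \(P=Q^eQ_1\),
with \(Q\in\cO[Z]\) monic, irreducible and prime to \(Q_1\). By \eqref{eq:unit},
\(Q(Z;x,0)\) and \(Q(Z;0,y)\) are positive powers of \(Z-x\) and \(Z-y\), so
\(Q\) involves all three variables. Write
\[
 Q=\widetilde Q(Z^{q_0};x^{q_1},y^{q_2}),
\]
where the \(q_i\) are the largest possible powers of \(p\), and \(q_i=1\) if
\(p=0\). Then \(\widetilde Q\) is monic and irreducible. Its three partial
derivatives are nonzero and of smaller degree in \(Z\), so their resultants with
\(\widetilde Q\) are nonzero. Also \(P(x;x,y)\ne0\), as we see by putting
\(x=0\). We can therefore choose \(a_0,t_0\in\DD\) with
\[
 h(a_0,t_0)\,h(a_0,0)\,h(0,t_0)\ne0,\qquad P(a_0;a_0,t_0)\ne0,
\]
and a root \(z_0\) of \(Q(Z;a_0,t_0)\), in such a way that
\(Q_1(z_0;a_0,t_0)\ne0\) and the three partial derivatives of \(\widetilde Q\)
are defined and nonzero at \((z_0^{q_0};a_0^{q_1},t_0^{q_2})\).

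By the implicit function theorem there is a disc \(Y\) around \(z_0\) with the
following property. For \((a,t)\) near \((a_0,t_0)\), the part of \(a*t\) lying
in \(Y\) is a single point \(f(a,t)\) of multiplicity \(eq_0\). Moreover
\(f^{q_0}\) is an analytic function of \((a^{q_1},t^{q_2})\) with nonzero
partial derivatives. Frobenius is a bijection of \(\Omega\) taking discs to
discs. Hence
\[
 \alpha=(f(a,t_0)-z_0)^{q_0},\qquad \tau=(f(a_0,t)-z_0)^{q_0}
\]
identify small discs around \(a_0\) and \(t_0\) with a small closed disc
\(\DD_0\) around \(0\). In these coordinates \((f(a,t)-z_0)^{q_0}\) is a
convergent power series \(\alpha\bullet\tau\) with \(\alpha\bullet0=\alpha\) and
\(0\bullet\tau=\tau\). After shrinking \(\DD_0\), it is an analytic map
\(\DD_0^2\to\DD_0\).

\emph{The branch is associative.} By \eqref{eq:unit}, the points of \(a*c\) and
\(c*t\) lie within \(O(|c|^{1/n})\) of \(a\) and \(t\) respectively, uniformly
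on our discs. So for small \(c\) the operations \(a\mapsto a*c\) and
\(t\mapsto c*t\) become \(n\)-valued maps \(\mathcal R_c,\mathcal L_c\) of
\(\DD_0\) to itself. Comparing the parts of \((a*c)*t\) and \(a*(c*t)\) that lie
in \(Y\), we get an equality of \(n\)-multisets
\[
 \mathcal R_c(\alpha)\bullet\tau=\alpha\bullet\mathcal L_c(\tau).
\]
Put \(\Sigma_c=\mathcal R_c(0)\). Setting \(\alpha=0\) gives
\(\mathcal L_c(\tau)=\Sigma_c\bullet\tau\), and then setting \(\tau=0\) gives
\(\mathcal R_c(\alpha)=\alpha\bullet\Sigma_c\). Thus for \(\sigma\in\Sigma_c\)
\[
 \prod_{\sigma'\in\Sigma_c}
 \bigl((\alpha\bullet\sigma)\bullet\tau-\alpha\bullet(\sigma'\bullet\tau)\bigr)=0
 \quad\text{on }\DD_0^2 .
\]
Analytic functions on \(\DD_0^2\) form a domain, so one factor vanishes
identically. Its value at \(\alpha=\tau=0\) shows that \(\sigma'=\sigma\). Hence
\begin{equation}\label{eq:localassoc}
 (\alpha\bullet\sigma)\bullet\tau=\alpha\bullet(\sigma\bullet\tau)
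\end{equation}
for all \(\sigma\in\Sigma_c\). The points of \(\Sigma_c\) tend to \(0\) with
\(c\). They are nonzero for small \(c\ne0\), since \(c\mapsto P(a_0;a_0,c)\) is
not the zero function. So \eqref{eq:localassoc} holds for a set of \(\sigma\)
accumulating at \(0\), and therefore identically.

\emph{Conclusion.} By Theorem~\ref{thm:L}, the formal group law \(\bullet\) is
commutative. Hence \(\mathcal L_c\mathcal L_{c'}=\mathcal L_{c'}\mathcal L_c\),
that is, \(c*(c'*t)=c'*(c*t)\) for small \(c,c'\) and \(t\) near \(t_0\). The
right side of \eqref{eq:assoc} is thus symmetric in \(x,y\) on an open set, and
so identically. At \(z=0\) this reads \(P(W;x,y)^n=P(W;y,x)^n\). Both
polynomials are monic, so they are equal.
\end{proof}

This proves Theorem~\ref{thm:algebraic}. The next proposition handles
nilpotents. It extends Kholodov's reconstruction of a commutative law from its
generator \cite{Kho82}. The nilradical need not be nilpotent, but only finitely
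many of its elements interfere.

\begin{proposition}[The dual algebra is a polynomial ring]\label{prop:poly}
For any law over any \(\QQ\)-algebra \(R\), the powers \(\delta^k\), \(k\ge0\),
form a basis of \(\cU\). In particular, the law is commutative.
\end{proposition}

\begin{proof}
Over the residue field of a prime, Theorem~\ref{thm:Kor} gives
\(\Delta=(B^*\otimes B^*)\Delta_m(B^*)^{-1}\) for some \(m\) and \(B\). Hence,
over that field,
\begin{equation}\label{eq:leading}
 \Delta t^k\equiv\Delta_mt^k\pmod{(x,y)^{k+1}},
\end{equation}
and by Newton's identities \(P-p_m^{n/m}\) has only terms of total degree
greater than \(n\).

Let \(J\subset R\) be generated by the coefficients of the terms of \(P\) of
total degree less than \(n\). There are finitely many of them, and each lies in
every prime. So \(J\) is a nilpotent ideal. Over \(R/J\), Newton's identities
give \(\Delta t^k\in(x,y)^k\). Therefore \(\delta\cdot\delta_{k-1}\) is a
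combination of \(\delta_0,\ldots,\delta_k\) over \(R/J\). The coefficient of
\(\delta_k\) is a unit, since by \eqref{eq:leading} its image in each residue
field is a positive integer \(\binom{mk}{m}\). So the \(\delta^k\) form a basis
modulo \(J\).

A map of free modules that is bijective modulo a nilpotent ideal is bijective.
Indeed, its cokernel \(M\) satisfies \(M=JM\), so \(M=0\); the map then splits,
and the same reasoning applies to the kernel. Thus \(\cU=R[\delta]\). This
algebra is commutative, so \(\Delta f\) is symmetric for every \(f\), and so is
\(P\) by Lemma~\ref{lem:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lazard}]
A coefficient of \(P(Z;x,y)-P(Z;y,x)\) vanishes in every residue field by
Proposition~\ref{prop:field}, and in \(R\otimes\QQ\) by
Proposition~\ref{prop:poly}. It is therefore both nilpotent and torsion.

Conversely, suppose that \(R\) has a nonzero nilpotent torsion element. An
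integer multiple of one of its powers is an element \(\varepsilon\ne0\) with
\(\varepsilon^2=0\) and \(p\varepsilon=0\) for a prime \(p\). Adapting the
classical example for \(n=1\), put
\[
 P=(Z-x-y)^n+\varepsilon xy^p .
\]
This polynomial satisfies \eqref{eq:unit} and is not symmetric. In a norm, the
term linear in \(\varepsilon\) may be computed modulo \(\varepsilon\), where all
roots equal \(x+y\). With \(T=W-x-y-z\), the left side of \eqref{eq:assoc} is
therefore
\[
 (T^n+\varepsilon xy^p)^n+n\varepsilon T^{n(n-1)}(x+y)z^p
 =T^{n^2}+n\varepsilon T^{n(n-1)}\bigl(xy^p+(x+y)z^p\bigr).
\]
The right side is likewise
\(T^{n^2}+n\varepsilon T^{n(n-1)}\bigl(yz^p+x(y+z)^p\bigr)\). They agree because
\(p\varepsilon=0\).
\end{proof}

\section{Auxiliary results for the classification}\label{sec:aux}

Fix \(m\ge1\) and a \(\QQ\)-algebra \(R\), and put \(S=R[[x,y]]\). For
\(r\ge0\), let \(\cP_r\) be the set of maps \(\Phi\colon R[[t]]\to S\) such that
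\[
 \Phi1=0,\qquad p_m(Z;x,y)^r\,\ell(\Phi)\in S[Z].
\]
Put \(\cP=\bigcup_r\cP_r\). Every \(\Psi\colon R[[t]]\to S\) extends to \(S[[t]]\)
by \(\sum s_jt^j\mapsto\sum s_j\Psi(t^j)\). We say that \(\Psi\)
\emph{kills \(p_m^r\)} if this extension vanishes on the ideal generated by
\(p_m(t;x,y)^r\).

\begin{lemma}[Order of the pole]\label{lem:pole}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item \(\Phi\in\cP_r\) if and only if \(\Phi=\Psi\partial\), where \(\Psi\)
kills \(p_m^r\).
\item Let \(A\) be a differential operator of order at most \(k\) with
\(A1=0\). If \(\Phi\) lies in \(\cP_r\) or in \(\Delta_m+\cP_r\), then
\(\Phi A\), \((A\otimes1)\Phi\) and \((1\otimes A)\Phi\) lie in \(\cP_{r+k}\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A map with \(\Phi1=0\) is uniquely of the form \(\Psi\partial\), and then
\(\ell(\Phi)=-\sum_{j\ge0}\Psi(t^j)Z^{-j-1}\). The coefficient of \(Z^{-j-1}\)
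in \(p_m^r\ell(\Phi)\) is \(-\Psi\bigl(t^jp_m(t;x,y)^r\bigr)\).

(b) Write \(A=A'\partial\), with \(A'\) of order at most \(k-1\). The trace
\(\Delta_m\) kills \(p_m\), so by (a) the map \(\Phi\) kills \(p_m^{r+1}\). Then
\(\Phi A'\) kills \(p_m^{r+k}\), and \(\Phi A\in\cP_{r+k}\). Next,
\(\ell((A\otimes1)\Phi)\) is obtained by applying \(A\) to \(\ell(\Phi)\) in the
variable \(x\). We have \(\partial_x\ell(\Delta_m)=\partial_xp_m/(mp_m)\), and
each differentiation raises the power of \(p_m\) in a denominator by at most
one. The variable \(y\) is treated in the same way.
\end{proof}

\begin{lemma}[Rational cocycles]\label{lem:cocycle}
Let \(c\in\CC(u,v)\) be homogeneous of degree \(e\in\ZZ\), and suppose that
\begin{equation}\label{eq:cocycle}
 c(u,v)+c(u+v,w)=c(v,w)+c(u,v+w).
\end{equation}
Then \(c=\gamma\,\bigl(u^e+v^e-(u+v)^e\bigr)\) for some \(\gamma\in\CC\).
\end{lemma}

\begin{proof}
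Applying \(\partial_u\partial_w\) to \eqref{eq:cocycle} shows that the mixed
derivative \(c_{uv}\) depends only on \(u+v\). So \(c_{uv}=\beta(u+v)^{e-2}\).
The derivative of a rational function has zero residues. Taking the residue at
\(u=-v\) of \(c_{uv}\) if \(e=1\), and of \(c_u=-\beta/(u+v)+a(u)\) if \(e=0\),
we get \(\beta=0\) in these two cases. For other \(e\) we make \(\beta=0\) by
subtracting a multiple of \(u^e+v^e-(u+v)^e\).

Now \(c_u=au^{e-1}\) and \(c_v=bv^{e-1}\) with constants \(a,b\). If \(e=0\),
residues give \(a=b=0\), so \(c\) is constant, as claimed. If \(e\ne0\), then
\(ec=au^e+bv^e\), and \eqref{eq:cocycle} becomes
\(a((u+v)^e-v^e)=b((v+w)^e-v^e)\). Hence \(a=b=0\).
\end{proof}

For an operator \(A\) put
\[
 c_A=(A\otimes1+1\otimes A)\Delta_m-\Delta_mA .
\]
If \(\varepsilon^2=0\), conjugation by \(1+\varepsilon A\) takes \(\Delta_m\) to
\(\Delta_m+\varepsilon c_A\). The conjugate is coassociative, so
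\begin{equation}\label{eq:linassoc}
 (c_A\otimes1)\Delta_m+(\Delta_m\otimes1)c_A
 =(1\otimes c_A)\Delta_m+(1\otimes\Delta_m)c_A .
\end{equation}
Moreover \(c_A=0\) exactly when the transpose of \(A\) is a derivation of
\(\cU_m\). In particular \(c_{E_j}=0\).

\begin{proposition}[Finiteness to first order]\label{prop:key}
Let \(I\) be an ideal of \(R\), and let \(A\colon R[[t]]\to t^2I[[t]]\) satisfy
\(A1=At=0\). If \(c_A\in\cP_r\) with \(r\ge1\), then
\[
 A=\sum_{k=2}^ra_k(t)\,\partial^k+\sum_{j=1}^{r-1}h_jE_j,
 \qquad a_k\in tI[[t]],\quad h_j\in I .
\]
In particular, \(A\) is a differential operator.
\end{proposition}

\begin{proof}
\emph{Reduction to a homogeneous scalar operator.} Decompose \(A\) into
components of degree \(\nu\in\ZZ\), each of the form
\(t^j\mapsto\alpha(j)t^{j+\nu}\) with \(\alpha(j)\in I\). Since \(\Delta_m\) and
\(p_m\) are homogeneous, each component satisfies the hypotheses. It suffices to
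show that the component of degree \(\nu\) is an \(I\)-linear combination of
\begin{equation}\label{eq:list}
 t^{k+\nu}\partial^k\quad(2\le k\le r,\ k+\nu\ge1),
 \qquad\text{and }E_{-\nu}\text{ if }-r<\nu<0 .
\end{equation}
This is a finite list of operators defined over \(\QQ\), so the claim can be
tested by applying \(\QQ\)-linear functionals \(I\to\QQ\) to \(\alpha\). These
preserve the hypotheses. We may thus assume that \(\alpha\) is \(\QQ\)-valued,
and it is enough to write \(A\) as a complex combination of \eqref{eq:list}.

\emph{Separation of the branches.} Identify \(f\in\CC[t]\) with
\(F(u)=f(u^m)\), and put \(x=u^m\), \(y=v^m\), \(z=w^m\). With \(\zeta,\eta\)
running over the \(m\)th roots of unity, we have
\(\Delta_mF=\frac1m\sum_\zeta F(u+\zeta v)\).

The roots \((u+\zeta v)^m\) of \(p_m\) are distinct and nonzero. By
Lemma~\ref{lem:pole}(a) and Hermite interpolation, \(c_A\) is a
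\(\CC(u,v)\)-linear combination of the functionals
\(f\mapsto f^{(k)}((u+\zeta v)^m)\), \(1\le k\le r\), and these are linearly
independent. By the chain rule the same holds for the functionals
\(F\mapsto F^{(k)}(u+\zeta v)\). Since \(c_AF\) is invariant under
\(v\mapsto\zeta v\), the expansion has the form
\begin{equation}\label{eq:branches}
 c_AF=\frac1m\sum_\zeta\sum_{k=1}^rc_k(u,\zeta v)\,F^{(k)}(u+\zeta v),
 \qquad c_k\in\CC(u,v).
\end{equation}
Its uniqueness also shows that \(c_k\) is homogeneous of degree \(k+m\nu\).

Substitute \eqref{eq:branches} in \eqref{eq:linassoc}. Each of the four terms
becomes a combination of the functionals \(F\mapsto F^{(k)}(u+\zeta v+\eta w)\).
These are independent over \(\CC(u,v,w)\), because the \(m^2\) elements
\((u+\zeta v+\eta w)^m\) are distinct and nonzero. The coefficients of
\(m^{-2}F^{(k)}(u+v+w)\) in the four terms are, in order,
\[
 c_k(u,v),\qquad c_k(u+v,w),\qquad c_k(v,w),\qquad c_k(u,v+w).
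\]
So \(c_k\) satisfies \eqref{eq:cocycle}. Let \(\gamma_k\) be the constant given
by Lemma~\ref{lem:cocycle}, and put
\[
 A_0=\sum_{k=1}^r\gamma_k\,u^{k+m\nu}\partial_u^k .
\]
Then \(A_0t^j=\alpha_0(j)t^{j+\nu}\), where \(\alpha_0\) is a polynomial of
degree at most \(r\) with \(\alpha_0(0)=0\). Formula \eqref{eq:branches} now
reads
\begin{equation}\label{eq:A0}
 c_AF=(A_0\otimes1+1\otimes A_0)\Delta_mF-\frac1m\sum_\zeta(A_0F)(u+\zeta v).
\end{equation}

\emph{The operator \(A_0\) has no pole at \(t=0\).} Take \(f=t^j\) with
\(0\le j<-\nu\). Unless \(\alpha_0(j)=0\), the last sum in \eqref{eq:A0} has a
pole along \(u+v=0\). The other terms are Laurent polynomials in \(u,v\). Hence
\(\alpha_0(j)=0\) for these \(j\). Expanding \(\alpha_0\) in falling factorials,
we see that \(A_0\) is a combination of the \(t^{k+\nu}\partial^k\) with
\(1\le k\le r\) and \(k+\nu\ge0\). Thus \(A_0\) acts on \(\CC[[t]]\), and
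\(c_{A_0}=c_A\) by \eqref{eq:A0}.

\emph{The difference \(A-A_0\).} Its transpose is a homogeneous derivation of
\(\CC[\delta]\). This derivation is zero if \(\nu>1\), and is
\(h\,\delta^{1-\nu}d/d\delta\) with \(h\in\CC\) otherwise. If \(\nu=1\), then
\(h=\delta((A-A_0)1)=0\). If \(\nu=0\), we absorb \(hE_0=ht\partial\) into
\(A_0\). So \(A=A_0\) for \(\nu\ge0\), and \(A=A_0+hE_{-\nu}\) for \(\nu<0\).

The operators \(A\) and \(E_j\), \(j\ge1\), annihilate \(t\) and take values in
\(t\CC[[t]]\). Hence so does \(A_0\), which means that only terms with \(k\ge2\)
and \(k+\nu\ge1\) occur in it. Finally, if \(\nu\le-r\), then \(A_0=0\). In that
case \(h=0\), because \(E_{-\nu}t^{1-\nu}\) is a nonzero multiple of \(t\) while
\(At^{1-\nu}\) is divisible by \(t^2\).
\end{proof}

\section{Proof of the classification}\label{sec:proof}

In Steps 1--4, \(P\) is an \(n\)-valued law over a \(\QQ\)-algebra \(R\), with
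normalized trace \(\Delta\).

\subsection*{Step 1: the rank is locally constant}

Let \(\kappa\in R\) be the coefficient of \(xy\) in \(\Delta t^2\). By
\eqref{eq:leading}, its image in a residue field is \(\binom{2m}{m}\), where
\(m\) is the rank over that field. These integers are distinct for distinct
\(m\). So the primes of rank \(m\) form the closed set defined by
\(\kappa-\binom{2m}{m}\). Finitely many such sets partition \(\Spec R\), so they
are also open. This proves (i). From now on \(P\) has rank \(m\), and \(n=md\).

\subsection*{Step 2: the linearizing operator}

By Proposition~\ref{prop:poly}, there is a unique algebra homomorphism
\(\cU\to\cU_m\) sending \(\delta\) to \(\delta\), and it is an isomorphism.
After transposition this says that there is a unique operator \(\Lambda\) with
\begin{equation}\label{eq:Lambda}
 \Delta\Lambda=(\Lambda\otimes\Lambda)\Delta_m,\qquad
 \Lambda f\equiv f\pmod{t^2}\quad\text{for all }f,
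\end{equation}
and that \(\Lambda\) has a continuous inverse. It is a formal analogue of the
transmutation operators of Delsarte and Lions \cite{DL57}. Explicitly,
\begin{equation}\label{eq:Lambdainv}
 \Lambda^{-1}f=\sum_{k\ge0}\frac{(m!)^k}{(mk)!}\,\delta^k(f)\,t^k,
\end{equation}
with the powers taken in \(\cU\). Hence \(\Lambda1=1\), and \(\Lambda\) is
compatible with change of the base ring.

\subsection*{Step 3: the normal form}

Put \(B=\Lambda t=t+O(t^2)\) and \(K=(B^*)^{-1}\Lambda\). Then \(K1=1\),
\(Kt=t\) and \(Kf\equiv f\pmod{t^2}\). Over a residue field, substitution of the
strong isomorphism of Theorem~\ref{thm:Kor} satisfies \eqref{eq:Lambda}. By
uniqueness it equals \(\Lambda\), so \(K=1\) over that field. Hence
\(K\equiv1\) modulo \(\Nil\), and \(K\) is normalized.

By \eqref{eq:Lambda}, \(\Delta B^*=(B^*\otimes B^*)\Delta_{m,K}\). So the law
obtained from \(P\) by the change of coordinate \(B\) has normalized trace
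\(\Delta_{m,K}\), and it equals \(P^{(n)}_{m,K}\).

Suppose that \(B_1\) is a strong isomorphism from \(P\) to \(P^{(n)}_{m,K_1}\),
with \(K_1\) normalized. Then \(B_1^*K_1\) satisfies \eqref{eq:Lambda}, so it
equals \(\Lambda\). Applying it to \(t\) gives \(B_1=B\), and then \(K_1=K\).

Conversely, for any normalized \(K\) the map \(\Delta_{m,K}\) satisfies
\eqref{eq:coalg}, since \(K1=1\) and \((Kf)(0)=f(0)\). It is congruent to
\(\Delta_m\) modulo \(\Nil\). Lemma~\ref{lem:trace} completes the proof of (ii).

\subsection*{Step 4: the operator has finite order}

Passing to \(R/\Nil^j\), we may assume that \(\Nil^{s+1}=0\). We show by
induction on \(s\) that \(K\) is a differential operator. For \(s=0\) we have
\(K=1\).

Let \(s\ge1\) and \(I=\Nil^s\), so that \(I^2=0\). By induction, some finite
truncation \(K_1\) of \(K\) agrees with \(K\) modulo \(I\). Its inverse
\(\sum_{j\le s}(1-K_1)^j\) is again a normalized differential operator. Thus
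\[
 K=K_1(1+A),\qquad A\colon R[[t]]\to t^2I[[t]],\qquad A1=At=0 .
\]
The polynomial \(Q=P^{(n)}_{m,K}\) is congruent to \(p_m^d\) modulo \(\Nil\).
Hence the logarithm in
\[
 n\,\ell(\Delta_{m,K}-\Delta_m)=\log\Bigl(1+\frac{Q-p_m^d}{p_m^d}\Bigr)
\]
is a finite sum, and \(\Delta_{m,K}\in\Delta_m+\cP\). By
Lemma~\ref{lem:pole}(b), conjugation by \(K_1^{-1}\) preserves
\(\Delta_m+\cP\). Since \(I^2=0\),
\[
 (K_1\otimes K_1)^{-1}\Delta_{m,K}K_1=\Delta_{m,1+A}=\Delta_m+c_A .
\]
Therefore \(c_A\in\cP\). By Proposition~\ref{prop:key}, \(A\) is a differential
operator, and so is \(K\). This proves (iii).

\subsection*{Step 5: every normalized differential operator occurs}

Let \(\Nil^{s+1}=0\) and \(A=\sum_{k=2}^rg_k\partial^k\), with
\(g_k\in t^2\Nil[[t]]\). Then \(K=1+A\) has inverse \(\sum_{j\le s}(-A)^j\), so
it is normalized. Expand
\[
 \Delta_{m,K}=\Delta_m+\Phi_1+\cdots+\Phi_s,
\]
where \(\Phi_j\) collects the terms with \(j\) factors \(A\). The map \(\Phi_j\)
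takes values in \(\Nil^j[[x,y]]\), and it lies in \(\cP_{rj}\) by
Lemma~\ref{lem:pole}(b). In
\[
 P^{(md)}_{m,K}=p_m^d\exp\bigl(md\,(\ell(\Phi_1)+\cdots+\ell(\Phi_s))\bigr),
\]
a product \(\ell(\Phi_{j_1})\cdots\ell(\Phi_{j_a})\) vanishes unless
\(j_1+\cdots+j_a\le s\). So the exponential becomes a polynomial in \(Z\) after
multiplication by \(p_m^{rs}\). Together with (ii), this proves (iv) and
completes the proof of Theorem~\ref{thm:main}.\qed

\subsection*{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
Let \(\Nil^{s+1}=0\), and let \(K\) have order at most \(r\). Since
\(\Lambda f=(Kf)\circ B\),
\[
 W^q\exp\Bigl(-q\sum_{j\ge1}\frac{\Lambda(t^j)}{jW^j}\Bigr)
 =(W-B)^q\exp\Bigl(-q\sum_{k=2}^r\frac{(k-1)!\,g_k(B)}{(W-B)^k}\Bigr).
\]
For \(q\ge rs\) this is a monic polynomial. It equals \(W^q\) at \(t=0\) and is
congruent to \((W-B)^q\) modulo \(\Nil\). Let \(L(t)\) be its multiset of roots,
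so that \(\Lambda f\) is the average of \(f\) over \(L(t)\). Then
\eqref{eq:Lambda} says that \(L(x*y)\) and \(L(x)*_{\GG_m}L(y)\) have the same
averaged power sums. Their sizes are \(mdq\) and \(mq^2\), which gives the first
assertion.

Repetition of values changes neither \(\Delta\) nor \((m,K)\), and
\((P^{(n)}_{m,K})^{n'}=(P^{(n')}_{m,K})^n\). So the second assertion follows
from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:elementary}]
An elementary law has finitely many coefficients, so it is defined over a
connected Noetherian subalgebra. Its normalized trace preserves degrees. By
\eqref{eq:Lambdainv}, \(\Lambda t^j=\lambda(j)t^j\) for some scalars
\(\lambda(j)\), whence \(B=t\) and \(K=\Lambda\). By
Theorem~\ref{thm:main}(iii), \(K\) is a finite combination of the
\(t^k\partial^k\). Thus \(\lambda\) is a polynomial, congruent to \(1\) modulo
\(\Nil\), with \(\lambda(0)=\lambda(1)=1\). With \(h=\log\lambda\), the asserted
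formula is the identity \(\Delta=\Delta_{m,K}\).

Conversely, each \(h\) gives the normalized differential operator
\(e^{h(t\partial)}\). Theorem~\ref{thm:main}(iv) applies over the subalgebra
generated by the coefficients of \(h\). Uniqueness follows from
Theorem~\ref{thm:main}(ii).
\end{proof}

When \(\Nil^2=0\), the laws can be listed for each fixed \(n\).

\begin{proposition}\label{prop:squarezero}
Let \(\Nil^2=0\) and \(n=md\). Up to strong isomorphism, the \(n\)-valued laws
of rank \(m\) are exactly
\[
 p_m^d\bigl(1+n\,\ell(c_A)\bigr),\qquad
 A=\sum_{k=2}^da_k(t)\,\partial^k,\quad a_k\in t\Nil[[t]] .
\]
Two such operators give strongly isomorphic laws if and only if they differ by
an \(\Nil\)-linear combination of the \(E_j\), \(j\ge1\).
\end{proposition}

\begin{proof}
For a normalized \(K=1+A'\) we have
\(P^{(n)}_{m,K}=p_m^d(1+n\ell(c_{A'}))\). This is a polynomial exactly when
\(c_{A'}\in\cP_d\). In that case Proposition~\ref{prop:key} gives
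\(c_{A'}=c_A\) with \(A\) of the stated form.

Conversely, let \(A\) be of that form. Then \(c_A\in\cP_d\) by
Lemma~\ref{lem:pole}(b). Since \(A1=At=0\), we can write
\(\delta\circ A=\sum_{j\ge1}h_j\delta^{j+1}\) in \(\cU_m\), with
\(h_j\in\Nil\). As \(\delta\circ E_j=\delta^{j+1}\), these \(h_j\) are the only
coefficients for which \(1+A-\sum h_jE_j\) is normalized. Now apply
Theorem~\ref{thm:main}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
If \(R\) is reduced and connected, the rank is constant and \(K=1\). If \(R\) is
a product of two nonzero rings, take \(p_1^n\) on one factor and \(p_n\) on the
other. If \(R\) contains \(\varepsilon\ne0\) with \(\varepsilon^2=0\), apply
Proposition~\ref{prop:squarezero} over \(\QQ[\varepsilon]\) with \(m=1\) and
\(A=-\varepsilon t^2\partial^2/(2n)\). We obtain the law
\[
 (Z-x-y)^n-\varepsilon xy\,(Z-x-y)^{n-2},
\]
which generalizes \eqref{eq:example}. Its operator is \(K=1+A\ne1\).
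\end{proof}

\section{On laws of the first type}\label{sec:first}

We prove Theorem~\ref{thm:first}. Let \(n\) be invertible in \(R\). Roots of
unity are taken in the free extension \(R\otimes\ZZ[e^{2\pi i/n}]\), where
differences of distinct \(n\)th roots of unity are units. The condition on the
degrees of the monomials of \(F\) then says that
\(F(\zeta u,\zeta v)=\zeta F(u,v)\) for \(\zeta^n=1\).

For such an \(F\), the product defining \(P_F\) is a norm from
\(R[[u,v]][Z][T]/(T^n-1)\), so it is defined over \(R\). It is invariant under
\(u\mapsto\zeta u\) and \(v\mapsto\zeta v\), so it depends only on \(u^n\) and
\(v^n\). It satisfies \eqref{eq:unit}, and its lowest homogeneous part is
\(p_n\). Both sides of \eqref{eq:assoc} equal
\(\prod_{\zeta,\eta}\bigl(W-F(F(u,\zeta v),\eta w)^n\bigr)\). Thus \(P_F\) is a
law of the first type.

Now let \(P\) be any law of the first type. We first construct \(F\) allowing
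poles at \(u=0\), and then use associativity to remove them.

\subsection*{Step 1: a branch with poles}

We have \(\partial_yp_n(x;x,0)=-n^nx^{n-1}\). Hence
\begin{equation}\label{eq:rho}
 \partial_yP(x;x,0)=-n^nx^{n-1}\bigl(1+\rho(x)\bigr),
\end{equation}
where \(\rho\) is the sum of a nilpotent Laurent polynomial and an element of
\(xR[[x]]\). The binomial series \(\sigma=(1+\rho)^{1/n}\) therefore converges
to a unit of \(R((x))\). By \eqref{eq:unit}, the expression
\(v^{-n}P((u+vX)^n;u^n,v^n)\) lies in \(R[[u,v]][X]\). Its value at \(v=0\) is
\begin{equation}\label{eq:hensel}
 n^nu^{n(n-1)}\bigl(X^n-1-\rho(u^n)\bigr).
\end{equation}
Put \(M=R((u))\). The polynomial \eqref{eq:hensel} has the root
\(\sigma(u^n)\), at which its derivative is a unit of \(M\). By Hensel's lemma
there is a unique \(F\in M[[v]]\) with
\begin{equation}\label{eq:F}
 P(F^n;u^n,v^n)=0,\qquad F\equiv u+\sigma(u^n)\,v\pmod{v^2}.
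\end{equation}
Uniqueness continues to hold when \(R\) is replaced by any \(R\)-algebra. In
particular \(F(\zeta u,\zeta v)=\zeta F(u,v)\). The \(n\) roots
\(F(u,\zeta v)^n\) differ pairwise by unit multiples of \(v\), which are not
zero divisors. Therefore
\begin{equation}\label{eq:factor}
 P(Z;u^n,v^n)=\prod_{\zeta^n=1}\bigl(Z-F(u,\zeta v)^n\bigr).
\end{equation}

We record a consequence of uniqueness. Let \(R_1\) be a ring containing \(R\),
and let \(G\in R_1[[v,w]]\) satisfy
\begin{equation}\label{eq:G}
 P(G^n;v^n,w^n)=0,\qquad G(v,0)=v,\qquad G(0,w)=w .
\end{equation}
We claim that \(G=F(v,w)\) in \(R_1((v))[[w]]\). Write \(G=v+wX(v,w)\), so that
\(X(0,0)=1\). By \eqref{eq:hensel}, \(X(v,0)^n=1+\rho(v^n)\). So
\(\rho\in xR[[x]]\), and \(X(v,0)=\sigma(v^n)\), since an \(n\)th root with
constant term \(1\) is unique. The claim now follows from uniqueness in
\eqref{eq:F}. Taking \(R_1=R\), we see that \(F\mapsto P_F\) is injective.

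\subsection*{Step 2: associativity removes the poles}

Taylor expansion at \(u\) defines \(H=F(F(u,v),w)\in M[[v,w]]\). As a series in
\(v\) over \(M\), the difference \(F(u,v)-u\) has a compositional inverse. So
there is a unique \(G\in M[[v,w]]\) without constant term such that
\begin{equation}\label{eq:FG}
 F(u,G)=F(F(u,v),w).
\end{equation}
It satisfies \(G(v,0)=v\) and \(G(0,w)=w\).

In \eqref{eq:assoc} put \((x,y,z,W)=(u^n,v^n,w^n,H^n)\). The norm of an element
is a multiple of that element. So the left side of \eqref{eq:assoc} lies in the
ideal generated by \(P(U;x,y)\) and \(P(W;U,z)\). Both generators vanish under
the substitution \(U=F(u,v)^n\), which is defined by expanding in powers of
\(U-x\). Hence the left side is zero.

The right side is the norm of \(P(H^n;u^n,V)\in M[[v,w,V]]\) modulo
\(P(V;v^n,w^n)\). By \eqref{eq:F} and \eqref{eq:FG}, this series vanishes at
\(V=G^n\). By \eqref{eq:rho}, its derivative in \(V\) at \(v=w=V=0\) is a unit
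of \(M\). So it is a unit multiple of \(G^n-V\), and its norm is a unit multiple
of \(P(G^n;v^n,w^n)\).

Thus \(G\) satisfies \eqref{eq:G} with \(R_1=M\), and \(G=F(v,w)\). Since \(G\)
contains no negative powers of \(v\), we get \(F\in R[[v,w]]\) and
\(F(0,w)=w\). Equation \eqref{eq:FG} is now the associativity of \(F\), and
\eqref{eq:factor} says that \(P=P_F\). This proves the bijection.

\subsection*{Step 3: the universal ring}

Interchanging \(x\) and \(y\) in \(P_F\) gives the law attached to \(F(v,u)\).
By injectivity, \(P_F\) is commutative exactly when \(F\) is. In the ring of
Theorem~\ref{thm:L}, consider the ideal generated by the homogeneous elements of
degree not divisible by \(n\). It is generated by the coefficients of the
universal law in those degrees, and also by the \(a_i\) with \(n\nmid i\). Hence
commutative laws of the first type are classified by
\(\ZZ[1/n][a_n,a_{2n},\ldots]\).

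Finally, let \(R\) be a \(\QQ\)-algebra. An \(n\)-valued law of rank \(n\) is of
the first type by \eqref{eq:leading}, so it equals some \(P_F\). The logarithm
\(g\) of \(F\) is unique, whence \(g(\zeta u)=\zeta g(u)\). The series \(B\)
defined by \(B(u^n)=g(u)^n\) is then a strong isomorphism from \(P_F\) to
\(p_n\). This completes the proof of Theorem~\ref{thm:first}.\qed

\end{document}
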